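\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Dom}{{\bf D}_f^m}
\newcommand{\Drad}{{\bf D}_{f,\mathrm{rad}}^m}

\begin{document}

\title{Weighted multi-Toeplitz operators and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Popescu's characterization of the weighted multi-Toeplitz operators associated with a noncommutative regular domain $\Dom$. These operators form the space
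$$
\overline{\cA(\Dom)^*+\cA(\Dom)}^{\rm WOT},
$$
and a formal series $\varphi$ is the symbol of one of them exactly when $\sup_{r<1}\|\varphi(rW)\|<\infty$. Both directions of this criterion, the convergence of $\varphi(rW)$, and the norm identities come from one lemma, which applies the maximum principle to a scalar harmonic polynomial. The proof allows operator coefficients and arbitrary $f,m,n$. It uses no Berezin kernels, summability kernels, operator-valued integrals, or estimates on the weights beyond the boundedness of the model $W$. The description of the bounded free pluriharmonic functions follows in a few lines.
\end{abstract}

\maketitle

\section*{Introduction}

A bounded operator on the Hardy space of the disc is a Toeplitz operator precisely when its matrix is constant along diagonals \cite{BH}. These constants are the coefficients of a bounded harmonic function, whose dilates recover the operator. Toeplitz operators with harmonic symbols on weighted Bergman spaces were characterized by Louhichi and Olofsson \cite{LO}, and the theory on the unweighted full Fock space is developed in \cite{Po-pluri}.

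In \cite{Po-Toeplitz}, Popescu attached a class of weighted multi-Toeplitz operators to each noncommutative regular domain $\Dom$, with universal model $W=(W_1,\ldots,W_n)$. His main theorem \cite[Theorem 2.3 and Corollary 2.4]{Po-Toeplitz} determines which formal series
$$
\varphi(W)=\sum_{|\alpha|\geq 1}B_{(\alpha)}\otimes W_\alpha^*+\sum_{|\alpha|\geq 0}A_{(\alpha)}\otimes W_\alpha
$$
represent such an operator $T$. It recovers $T$ and $\|T\|$ from the dilates $\varphi(rW)$, and identifies the whole class with the weak operator closure of the domain algebra plus its adjoint. The proof has three main steps. A binomial inequality for the weights makes $\varphi(rW)$ converge. A computation with the noncommutative Berezin kernel at $rW$ gives $\|\varphi(rW)\|\leq\|T\|$. A separate argument constructs $T$ from $\varphi$.

The sequels \cite{Po-hyperball}, \cite{Po-polydomain} treat polydomains by means of homogeneous parts, defined as operator-valued integrals of the gauge action; in \cite{Po-hyperball}, $T$ is reassembled from these parts by Fej\'er summation. That technique is familiar from weighted shifts \cite{Sh}, free semigroup algebras \cite{DP}, and weighted shifts on Fock space \cite{Kr}.

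The purpose of this note is to obtain the entire theorem from one scalar observation. If $p$ and $q$ are polynomials in the Fock space, then
$$
z\mapsto\left<\varphi(zW)p,q\right>
$$
is a harmonic polynomial, \emph{whatever the formal series $\varphi$ may be}, and rotating $z$ amounts to applying a unitary operator to $p$ and $q$. The use of rotations comes from the works just cited, and the maximum principle is a scalar form of the classical averaging against the Poisson kernel. The simplification lies in applying them to the formal series, before any operator is known to exist. There is then no convergence to justify and no operator to decompose and reassemble, and necessity and sufficiency become a single equality.

In Section 1, we fix the notation. Section 2 contains the complete proof of the main theorem. It also shows that the square-summability hypothesis in \cite[Theorem 2.3]{Po-Toeplitz} can be dropped.

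In Section 3, which is not needed for the main theorem, we deduce the characterization of bounded free pluriharmonic functions \cite[Theorem 4.1]{Po-Toeplitz} for every domain on which the Berezin transforms in its statement are defined. We also exhibit a polynomial $f$ for which $rW\notin{\bf D}_f^2$ when $r<1$ is close to $1$. For this domain the Berezin kernel at $rW$ is undefined, so avoiding it closes a gap in the original argument.

\section{Noncommutative domains and weighted creation operators}

This section recalls the objects, taken from \cite{Po-models} and \cite{Po-Toeplitz}, that enter the statement of the theorem.

Fix integers $m,n\geq1$. Let $\FF_n^+$ be the set of words in the letters $g_1,\ldots,g_n$, with empty word $g_0$ and length function $|\cdot|$. For an $n$-tuple $X$ and a word $\alpha=g_{i_1}\cdots g_{i_k}$, write $X_\alpha:=X_{i_1}\cdots X_{i_k}$, with $X_{g_0}:=I$. Let $f=\sum_{|\alpha|\geq1}a_\alpha Z_\alpha$ be a {\it positive regular free holomorphic function}, that is,
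$$
a_\alpha\geq0,\qquad a_{g_1},\ldots,a_{g_n}>0,\qquad \limsup_{k\to\infty}\Big(\sum_{|\alpha|=k}a_\alpha^2\Big)^{1/2k}<\infty.
$$
For a Hilbert space $\cH$, the domain $\Dom(\cH)$ consists of those $X\in B(\cH)^n$ for which the map $\Phi_{f,X}(Y):=\sum_\alpha a_\alpha X_\alpha YX_\alpha^*$ is defined on $B(\cH)$, with weak convergence, and satisfies $(id-\Phi_{f,X})^k(I)\geq0$ for $1\leq k\leq m$.

The weights $b_\alpha=b_\alpha^{(m)}$ are the coefficients of $(1-f)^{-m}$. Thus $b_{g_0}=1$ and
\begin{equation}\label{b}
b_\alpha=\sum_{j=1}^{|\alpha|}\binom{j+m-1}{m-1}\sum_{\substack{\gamma_1\cdots\gamma_j=\alpha\\ |\gamma_1|,\ldots,|\gamma_j|\geq1}}a_{\gamma_1}\cdots a_{\gamma_j},\qquad |\alpha|\geq1.
\end{equation}
Keeping only the factorizations with first factor $g_i$ gives $b_{g_i\alpha}\geq a_{g_i}b_\alpha$. Hence all the weights are positive, and there are bounded operators $W_1,\ldots,W_n$ on the full Fock space $F^2(H_n)$, with orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$, such that
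\begin{equation}\label{W}
W_\sigma e_\gamma=\sqrt{\frac{b_\gamma}{b_{\sigma\gamma}}}\;e_{\sigma\gamma},\qquad \sigma,\gamma\in\FF_n^+.
\end{equation}
The tuple $W=(W_1,\ldots,W_n)$ is the {\it universal model}, and the {\it domain algebra} $\cA(\Dom)$ is the norm-closed span of the operators $W_\alpha$.

Fix a Hilbert space $\cE$ and put $\boldsymbol{\cA}_\cE:=B(\cE)\otimes_{min}\cA(\Dom)$. This is the norm-closed span of the operators $A\otimes W_\alpha$, $A\in B(\cE)$, acting on $\cK:=\cE\otimes F^2(H_n)$. We have $\cK=\bigoplus_{j\geq0}\cK_j$, where $\cK_j$ is spanned by the vectors $x\otimes e_\alpha$ with $|\alpha|=j$; we set $\cK_j:=\{0\}$ for $j<0$. The algebraic sum $\cP$ of the spaces $\cK_j$ is dense in $\cK$, and its elements are called {\it polynomials}.

\section{Weighted multi-Toeplitz operators and their symbols}

In this section, we read off the symbol from the matrix of the operator, prove the lemma on formal series, and deduce the main theorem.

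Two words are {\it comparable} if they form a pair $(\sigma\gamma,\gamma)$ or $(\gamma,\sigma\gamma)$. To such pairs we assign the weight
$$
\lambda_{\sigma\gamma,\gamma}=\lambda_{\gamma,\sigma\gamma}:=\sqrt{b_{\sigma\gamma}/b_\gamma}.
$$
The matrix entries $C_{\omega,\gamma}\in B(\cE)$ of $T\in B(\cK)$ are given by $\left<C_{\omega,\gamma}x,y\right>=\left<T(x\otimes e_\gamma),y\otimes e_\omega\right>$.

\begin{definition}[\cite{Po-Toeplitz}]\label{def}
The set $\cT_\cE$ of weighted right multi-Toeplitz operators consists of all $T\in B(\cK)$ such that $C_{\omega,\gamma}=0$ for incomparable $\omega,\gamma$, while for comparable $\omega,\gamma$,
$$
\lambda_{\omega g_i,\gamma g_i}C_{\omega g_i,\gamma g_i}=\lambda_{\omega,\gamma}C_{\omega,\gamma},\qquad i\in\{1,\ldots,n\}.
$$
\end{definition}

A {\it formal series} $\varphi$ is given by arbitrary operators $A_{(\alpha)}$, $|\alpha|\geq0$, and $B_{(\alpha)}$, $|\alpha|\geq1$, on $\cE$. Its homogeneous terms are the finite sums
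$$
\varphi_k:=\sum_{|\alpha|=k}A_{(\alpha)}\otimes W_\alpha\quad(k\geq0),\qquad
\varphi_{-k}:=\sum_{|\alpha|=k}B_{(\alpha)}\otimes W_\alpha^*\quad(k\geq1).
$$
By \eqref{W},
\begin{equation}\label{degree}
\varphi_k\cK_j\subset\cK_{j+k},\qquad j,k\in\ZZ.
\end{equation}
For $0\leq r\leq1$, we may therefore regard $\varphi(rW)$ as the sesquilinear form
$$
\left<\varphi(rW)p,q\right>:=\sum_{k\in\ZZ}r^{|k|}\left<\varphi_kp,q\right>,\qquad p,q\in\cP,
$$
in which only finitely many terms are nonzero. Let $\|\varphi(rW)\|\in[0,\infty]$ be the supremum of its modulus over unit vectors $p,q\in\cP$. When this is finite, the form is that of a unique bounded operator with the same norm. If the series $\sum_k r^{|k|}\varphi_k$ converges, even weakly, then its sum is this operator. So the notation agrees with that of \cite{Po-Toeplitz}.

We call $\varphi$ a {\it Fourier representation} of $T\in B(\cK)$ if $\left<Tp,q\right>=\left<\varphi(W)p,q\right>$ for all $p,q\in\cP$. For $p\in\cK_j$, this says that $\varphi_kp$ is the component of $Tp$ in $\cK_{j+k}$. It is therefore equivalent to the requirement in \cite{Po-Toeplitz} that
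\begin{equation}\label{rep}
Tp=\varphi(W)p:=\sum_{k\in\ZZ}\varphi_kp,\qquad p\in\cP,
\end{equation}
with convergence in norm.

\begin{proposition}\label{Fourier}
An operator $T\in B(\cK)$ belongs to $\cT_\cE$ if and only if it has a Fourier representation. The operator and the representation determine each other.
\end{proposition}

\begin{proof}
By induction on $|\gamma|$, the recursion in Definition \ref{def} says exactly that the operators
\begin{equation}\label{coef}
A_{(\sigma)}:=\lambda_{\sigma\gamma,\gamma}C_{\sigma\gamma,\gamma}\quad(|\sigma|\geq0),\qquad
B_{(\sigma)}:=\lambda_{\gamma,\sigma\gamma}C_{\gamma,\sigma\gamma}\quad(|\sigma|\geq1)
\end{equation}
do not depend on $\gamma$. By \eqref{W}, the nonzero entries of $W_\sigma$ are the numbers $1/\lambda_{\sigma\gamma,\gamma}$ in the positions $(\sigma\gamma,\gamma)$, and $W_\sigma^*$ has the transposed matrix. Thus \eqref{coef}, together with the vanishing of the incomparable entries, says that $T$ and $\varphi(W)$ have the same matrix.
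\end{proof}

The next lemma contains all the analysis. No assumption is made on the coefficients.

\begin{lemma}\label{max}
For every formal series $\varphi$, the function $r\mapsto\|\varphi(rW)\|$ is nondecreasing on $[0,1]$, and
$$
\sup_{k\in\ZZ}\|\varphi_k\|\leq\|\varphi(W)\|=\sup_{0\leq r<1}\|\varphi(rW)\|.
$$
\end{lemma}

\begin{proof}
Fix unit vectors $p,q\in\cP$ and consider the harmonic polynomial
$$
u(z):=\sum_{k\geq0}\left<\varphi_kp,q\right>z^k+\sum_{k\geq1}\left<\varphi_{-k}p,q\right>\bar z^k,\qquad z\in\CC.
$$
Let $U_\theta$ be the unitary operator that multiplies $\cK_j$ by $e^{-ij\theta}$. It preserves $\cP$, and \eqref{degree} gives $\left<\varphi_kU_\theta p,U_\theta q\right>=e^{ik\theta}\left<\varphi_kp,q\right>$. Hence $u(te^{i\theta})=\left<\varphi(tW)U_\theta p,U_\theta q\right>$, so that
$$
|u|\leq\|\varphi(tW)\|\quad\text{on the circle }|z|=t,\qquad 0\leq t\leq1.
$$
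The maximum principle, the continuity of $u$ at $1$, and the formula for Fourier coefficients give, respectively,
\begin{align*}
|\left<\varphi(rW)p,q\right>|&=|u(r)|\leq\|\varphi(tW)\|,\qquad 0\leq r<t\leq1,\\
|\left<\varphi(W)p,q\right>|&=\lim_{r\to1}|u(r)|\leq\sup_{0\leq r<1}\|\varphi(rW)\|,\\
|\left<\varphi_kp,q\right>|&=\Big|\frac1{2\pi}\int_0^{2\pi}u(e^{i\theta})e^{-ik\theta}\,d\theta\Big|\leq\|\varphi(W)\|.
\end{align*}
Taking the supremum over $p$ and $q$ in each line proves the lemma.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
A formal series $\varphi$ is the Fourier representation of a weighted right multi-Toeplitz operator $T\in B(\cE\otimes F^2(H_n))$ if and only if
\begin{equation}\label{sup}
\sup_{0\leq r<1}\|\varphi(rW)\|<\infty.
\end{equation}
When this holds,
\begin{enumerate}
\item[(a)] for $0\leq r<1$, the series $\varphi(rW)=\sum_{k\in\ZZ}r^{|k|}\varphi_k$ converges absolutely in the operator norm, and its sum lies in $\boldsymbol{\cA}_\cE^*+\boldsymbol{\cA}_\cE$;
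\item[(b)] $T=\text{\rm SOT-}\lim\limits_{r\to1}\varphi(rW)$;
\item[(c)] $\|T\|=\sup\limits_{0\leq r<1}\|\varphi(rW)\|=\lim\limits_{r\to1}\|\varphi(rW)\|=\sup\limits_{p\in\cP,\,\|p\|\leq1}\|\varphi(W)p\|$;
\item[(d)] the series $\sum_{|\alpha|\geq1}b_\alpha^{-1}A_{(\alpha)}^*A_{(\alpha)}$ and $\sum_{|\alpha|\geq1}b_\alpha^{-1}B_{(\alpha)}B_{(\alpha)}^*$ are WOT-convergent.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{Fourier}, $\varphi$ represents an operator $T\in\cT_\cE$ exactly when the form $\varphi(W)$ is bounded, and then $\|T\|=\|\varphi(W)\|$. Lemma \ref{max} shows that this is equivalent to \eqref{sup}. Together with \eqref{rep}, the lemma also gives (c). It gives $\|\varphi_k\|\leq\|T\|$ as well, and (a) follows by summing separately over $k\geq0$ and $k<0$.

If $p\in\cK_j$, the vectors $\varphi_kp$ are orthogonal and have sum $Tp$. By dominated convergence,
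$$
\|Tp-\varphi(rW)p\|^2=\sum_{k\in\ZZ}(1-r^{|k|})^2\|\varphi_kp\|^2\to0\qquad\text{as }r\to1.
$$
Such vectors $p$ span a dense subspace and $\|\varphi(rW)\|\leq\|T\|$, so (b) holds.

Finally, by \eqref{coef} with $\gamma=g_0$, the $e_\alpha$-coefficients of $T(x\otimes e_{g_0})$ and $T^*(x\otimes e_{g_0})$ are $b_\alpha^{-1/2}A_{(\alpha)}x$ and $b_\alpha^{-1/2}B_{(\alpha)}^*x$ for $|\alpha|\geq1$. By Bessel's inequality, the increasing partial sums in (d) are bounded by $\|T\|^2I$, and so they converge.
\end{proof}

The criterion in \cite[Theorem 2.3]{Po-Toeplitz} is the conjunction of (d) and \eqref{sup}. Since \eqref{sup} implies (d), Theorem \ref{main} contains that result.

\begin{corollary}\label{closure}
$\cT_\cE=\overline{\boldsymbol{\cA}_\cE^*+\boldsymbol{\cA}_\cE}^{\rm SOT}=\overline{\boldsymbol{\cA}_\cE^*+\boldsymbol{\cA}_\cE}^{\rm WOT}$.
\end{corollary}

\begin{proof}
By (a) and (b), $\cT_\cE$ lies in the SOT closure, which lies in the WOT closure. The conditions in Definition \ref{def} are linear and WOT-closed, and by Proposition \ref{Fourier} they hold for each $A\otimes W_\alpha$ and $A\otimes W_\alpha^*$. Hence $\cT_\cE$ contains the WOT closure.
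\end{proof}

Formula \eqref{b} played no role in this section. The results therefore hold for any positive weights with $b_{g_0}=1$ for which \eqref{W} defines bounded operators, that is, for all the weighted shifts on Fock space considered in \cite{Kr}.

\section{Bounded free pluriharmonic functions and radial domains}

In this section, we pass from symbols to functions on $\Drad(\cH):=\bigcup_{0\leq t<1}t\,\Dom(\cH)$, and then examine when Berezin kernels are available there. We use one result from \cite{Po-models}, namely that $W\in\Dom(F^2(H_n))$.

Let $\varphi_k(X)$ denote the term $\varphi_k$ with $X$ in place of $W$. A {\it free pluriharmonic function} is a function
$$
F(X)=\sum_{k\geq1}\varphi_{-k}(X)+\sum_{k\geq0}\varphi_k(X),
$$
where both series converge in norm for every $\cH$ and every $X\in\Drad(\cH)$. The bounded ones form the operator space $Har^\infty_\cE(\Drad)$, whose matrix norms are $\sup_{\cH,X}\|[F_{ij}(X)]\|$.

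Let $X=tY$ with $Y\in\Dom(\cH)$ and $0\leq t<1$. Then $\|\Phi_{f,X}\|=\|\Phi_{f,X}(I)\|\leq t^2$, so $id-\Phi_{f,X}$ has a positive inverse. Consequently $(id-\Phi_{f,X})^m(I)\geq0$ if and only if $X\in\Dom(\cH)$. In that case the {\it Berezin kernel} and {\it Berezin transform} of \cite{Po-models} are defined by
\begin{gather*}
K_Xh:=\sum_{\alpha\in\FF_n^+}\sqrt{b_\alpha}\,e_\alpha\otimes\Delta X_\alpha^*h,\qquad \Delta:=\left[(id-\Phi_{f,X})^m(I)\right]^{1/2},\\
{\bf B}_X[T]:=(I_\cE\otimes K_X)^*(T\otimes I_\cH)(I_\cE\otimes K_X),\qquad T\in B(\cK).
\end{gather*}
Thus ${\bf B}_X$ is defined for all $X\in\Drad$ exactly when the domain is {\it radial}, meaning that $\Drad(\cH)\subset\Dom(\cH)$ for all $\cH$. This is presupposed in the statement of \cite[Theorem 4.1]{Po-Toeplitz}, which we now prove.

\begin{theorem}\label{bounded}
Suppose that $\Dom$ is radial. For $T\in\cT_\cE$, put $F_T(X):={\bf B}_X[T]$, $X\in\Drad$. Then $T\mapsto F_T$ is a completely isometric isomorphism of $\cT_\cE$ onto $Har^\infty_\cE(\Drad)$, with inverse $F\mapsto\text{\rm SOT-}\lim_{r\to1}F(rW)$.
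\end{theorem}

\begin{proof}
Let $X\in\Drad(\cH)$. We first verify two standard properties of $K_X$. The binomial series and \eqref{b} give
$$
I=(id-\Phi_{f,X})^{-m}(\Delta^2)=\sum_{j\geq0}\binom{j+m-1}{m-1}\Phi_{f,X}^j(\Delta^2)=\sum_\alpha b_\alpha X_\alpha\Delta^2X_\alpha^*,
$$
where positivity justifies the regrouping. So $K_X$ is an isometry. Also, \eqref{W} gives $(W_i^*\otimes I)K_X=K_XX_i^*$. It follows that ${\bf B}_X$ is a contraction and that ${\bf B}_X[\varphi_k]=\varphi_k(X)$.

Let $T\in\cT_\cE$ have Fourier representation $\varphi$. By Lemma \ref{max}, $\|\varphi_k(X)\|\leq\|T\|$ on $\Drad$. Since $X/s\in\Drad(\cH)$ for some $s\in(0,1)$, this improves to $\|\varphi_k(X)\|\leq s^{|k|}\|T\|$. The map ${\bf B}_X$ is SOT-continuous on bounded sets, so Theorem \ref{main} yields
$$
F_T(X)=\text{SOT-}\lim_{r\to1}{\bf B}_X[\varphi(rW)]=\lim_{r\to1}\sum_{k\in\ZZ}r^{|k|}\varphi_k(X)=\sum_{k\in\ZZ}\varphi_k(X),
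$$
with absolute convergence. Hence $F_T$ is free pluriharmonic, $\|F_T\|\leq\|T\|$, and $F_T(rW)=\varphi(rW)$. Parts (c) and (b) of Theorem \ref{main} now give $\|F_T\|=\|T\|$ and the formula for the inverse.

Conversely, the series of any $F\in Har^\infty_\cE(\Drad)$ satisfies \eqref{sup}. It therefore represents some $T\in\cT_\cE$, and the last display shows that $F=F_T$. Replacing $\cE$ by $\CC^N\otimes\cE$ gives the equality of the matrix norms.
\end{proof}

The domain is radial when $m=1$ or when $f$ is linear \cite{Po-models}. In \cite{Po-Toeplitz}, radiality is quoted from \cite{Po-Berezin} for all $f$ and $m$, and the kernel $K_{rW}$ is used in the proof of the main theorem. The following example shows that this kernel need not exist.

\begin{proposition}\label{example}
Let $n=m=2$ and $f=Z_1+Z_2+Z_2^2$. If $\sqrt3-1<r^2<1$, then $(id-\Phi_{f,rW})^2(I)$ is not positive. In particular, ${\bf D}_f^2$ is not radial.
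\end{proposition}

\begin{proof}
Put $s:=r^2$ and $\alpha:=g_1g_2^2g_1^L$, where $L\geq1$. By \eqref{b},
$$
b_{g_1^L}=L+1,\qquad b_{g_2g_1^L}=L+2,\qquad b_{g_2^2g_1^L}=2L+5,\qquad b_\alpha=2L+7.
$$
By \eqref{W}, $W_\beta W_\beta^*e_\alpha$ equals $(b_\gamma/b_\alpha)e_\alpha$ if $\alpha=\beta\gamma$, and is zero if $\beta$ is not a prefix of $\alpha$. The only nonempty prefixes of $\alpha$ that occur in $(1-f)^2$ are $g_1$, $g_1g_2$, and $g_1g_2^2$, with coefficients $-2$, $1$, and $1$. Therefore
\begin{align*}
b_\alpha\left<(id-\Phi_{f,rW})^2(I)e_\alpha,e_\alpha\right>
&=(2L+7)-2s(2L+5)+s^2(L+2)+s^3(L+1)\\
&=(1-s)\left[7-3s-s^2-L(s^2+2s-2)\right].
\end{align*}
Since $s^2+2s-2>0$ for $s>\sqrt3-1$, this is negative for large $L$.
\end{proof}

Theorem \ref{main} and Corollary \ref{closure} make no use of radiality, so they hold for this domain as well.

\end{document}
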